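\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\M{{\cal M}}
\def\R{{\cal R}}

\begin{document}

\begin{center}
{\LARGE The Energy Cost of Reading a Quantum Field\\[4pt] and the Species Length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Dvali and Gomez argued that a detector of $N$ particle species collapses unless it is larger than $l_N=\sqrt N/M_{Pl}$, assuming that it holds a sample particle of each species. We remove this assumption and strengthen the conclusion. First, in any relativistic field theory, an apparatus that reads out or erases a region must give the vacuum an energy of at least $1/2\pi$ times the gradient of a vacuum mutual information. For the light-cone energy this is the exact infimum. In a conformal theory, at any coupling, reading a ball of radius $R$ through a thin wall of width $\epsilon$ costs at least $4\kappa R^2/\epsilon^3$, where $\kappa$ counts the species by their entanglement. Secondly, the collapse criterion then bounds the sum of wall thickness and reading time by a length of order $(l_N^2R)^{1/3}$, which far exceeds $l_N$ for large detectors. Next, even applying the species symmetries locally has a cost linear in the number of light species, whatever their interactions. Finally, the optimal cost of detecting free massless quanta of energy $\omega$ is $(N/R)\,e^{-\pi\omega R(1+o(1))}$. The original estimate therefore holds for every detector of soft quanta and fails for hard ones.
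\end{abstract}

\section{Introduction}

Black hole physics indicates that in a theory with $N$ light species, semiclassical gravity ends at the length \cite{bound}
\be\label{lN}
l_N=\frac{\sqrt N}{M_{Pl}}=\sqrt{NG}\,.
\ee
Dvali and Gomez \cite{DG} proposed that $l_N$ also limits the size and the working time of any device that reads the information stored in the species. Their detector is a pixel of size $R$ containing one sample particle of each species. It weighs $N/R$, and so it collapses if $R\lesssim l_N$.

This argument concerns one design. A species label carries only $\ln N$ units of information, and it is not evident that a better detector needs the samples. At strong coupling there may be no particles to use as samples. As far as we know, later work has not closed this gap. Caron-Huot and Li \cite{CHL} derived a species bound from dispersion relations for graviton scattering, which do not address detectors. A recent study of limits on computation \cite{BK} takes the species bound as an input. The modern forms of the Bekenstein bound \cite{Casini,BC,Longo,HW} constrain the energy of a \emph{message}, whereas the claim of \cite{DG} concerns the energy of the \emph{receiver}.

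Here we bound the energy of the receiver using locality alone. A detector does not know in advance whether a signal is present, so it must also be able to run on the vacuum. When it does, it necessarily excites the fields, and it has to carry the energy $E$ that this takes. Our results are the following.

First, in any relativistic field theory, reading out or erasing a region $A$ with an apparatus confined to $x^1<R$ costs
\be\label{main}
E\;\geq\;-\frac1{2\pi}\,\frac{\partial}{\partial R}\,I_0(A:W_R)\,,
\ee
where $I_0$ is the vacuum mutual information and $W_R$ is the half-space $x^1>R$. The light-cone version of this bound is optimal. For a spherical detector with a thin wall of width $\epsilon$ in a conformal theory we obtain
\be\label{thin}
E\;\geq\;\frac{4\kappa R^2}{\epsilon^3}\,\big(1+o(1)\big)\,,\qquad \epsilon/R\to0\,.
\ee
The constant $\kappa$ is the universal coefficient in the area law $I_0\simeq\kappa\,{\rm Area}/\epsilon^2$. For $N$ free scalars $\kappa\simeq0.0055\,N$ \cite{CasiniMI}, and we give an apparatus that attains (\ref{thin}) up to a numerical factor.

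Secondly, the collapse criterion used in \cite{DG} turns (\ref{thin}) into
\be\label{wall}
\epsilon\;\gtrsim\;2\,(\kappa GR)^{1/3}\;\sim\;(l_N^2R)^{1/3}\,.
\ee
Here $\epsilon$ includes the duration of the reading. The length $l_N$ is recovered for $\epsilon\sim R$, and for larger detectors the bound is parametrically stronger.

Next, we consider the $N$ discrete symmetries by which the species are defined in \cite{DG}. Applying them to the contents of a pixel has a cost to which every light species contributes, however the species interact.

Finally, for the task of merely detecting a quantum of energy $\omega$, we find the optimal cost for free massless scalars to exponential accuracy. It is at least of order $N/R$ when $\omega R\sim1$, and negligible when $\pi\omega R$ exceeds $\ln N$.

Our main tool, the monotonicity of relative entropy for nested half-spaces, is due to Blanco and Casini \cite{BC} and Wall \cite{Wall}. Its optimality is a theorem of Ceyhan and Faulkner \cite{CF}. The new step is to apply it to the record of a measurement, whose correlations are fixed by no-cloning. That local measurements inject energy is well known, and its gravitational effect has been invoked against firewalls \cite{Hotta}. The scaling ${\rm Area}/\epsilon^3$ was estimated by counting modes in \cite{CasiniMI,Beny}, and disentangling costs have been computed for Gaussian systems \cite{Gauss}. In contrast, (\ref{main}) and (\ref{thin}) hold for every protocol, at any coupling, with a definite coefficient.

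\section{Relative Entropy Argument}

We work in four-dimensional flat space and switch gravity off until Section 5. A region $O$ is a part of the slice $t=0$ together with its causal diamond, $O'$ is its complement, and $B_r$ is the ball of radius $r$ about the origin.

An apparatus is a quantum system $\M$, initially uncorrelated with the fields. We include its environment in it, so that its initial state is pure. In the interaction picture its operation is an isometry $V$ from the Hilbert space of the fields to that of the fields and $\M$. It is \emph{confined} to $O$ if it couples to the fields only there, which implies \cite{FV}
\be\label{local}
VY=YV\qquad\hbox{for all field operators $Y$ in $O'$},
\ee
with the usual grading for fermions. Nothing else is assumed about its design. If it uses sample particles, their preparation is the first stage of $V$.

Let $\Omega$ be the vacuum and $H$ the Hamiltonian of the fields. The \emph{cost} of the apparatus is
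\be
E=\langle\Psi|H|\Psi\rangle\,,\qquad \Psi=V\Omega\,.
\ee
By (\ref{local}), $\Psi$ agrees with the vacuum in $O'$, so all of this energy lies in $O$.

We write $I(X:Y)=S(X)+S(Y)-S(XY)$ for mutual information in the state $\Psi$, and $\Delta$ for the difference between $\Psi$ and the vacuum. If $K_O$ is the vacuum modular Hamiltonian, the relative entropy
\be
\sigma(O)=\Delta K_O-\Delta S(O)
\ee
is nonnegative and increases with $O$. As in \cite{Casini,BC}, regulated entropies enter only through cutoff-independent combinations. We assume that $S(\M)$ and the $\Delta K_O$ are finite, and that $I_0$ is finite at nonzero separation and vanishes at infinite separation.

Let the \emph{record} $\R$ be any subsystem of the apparatus, classical or quantum. We claim that if the apparatus is confined to $O_1$, and $O_1\subset O_2$, then
\be\label{master}
I(\R:O_1')-I(\R:O_2')\;\leq\;\Delta K_{O_2}-\Delta K_{O_1}\,.
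\ee
Indeed, the left side is a conditional mutual information. By strong subadditivity it can only grow when $\R$ is replaced by all of $\M$. Since $\Psi$ is pure, $S(\M O_i')=S(O_i)$. Moreover $S(O_i')$ keeps its vacuum value, which equals the vacuum entropy of $O_i$. Therefore
\be\label{pure}
I(\M:O_i')=S(\M)-\Delta S(O_i)\,.
\ee
The left side of (\ref{master}) is thus at most $\Delta S(O_2)-\Delta S(O_1)$, and the claim follows from $\sigma(O_2)\geq\sigma(O_1)$.

For the half-space $x^1<b$, in any theory, the Bisognano--Wichmann theorem \cite{BW} gives
\be\label{BW}
\Delta K=2\pi\int_{x^1<b}d^3x\,(b-x^1)\,\langle T_{00}\rangle\,.
\ee
Hence an apparatus confined to $x^1<R$ obeys, for all $L>R$,
\be\label{planar}
E\;\geq\;\frac{I(\R:W_R)-I(\R:W_L)}{2\pi\,(L-R)}\,.
\ee
To use this, we need to know how strongly the record is correlated with the outside.

\section{No-Cloning and the Cheapest Readers}

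\subsection{Reading and Erasing}

Let the pixel $A$ lie inside the region to which the apparatus is confined. The apparatus \emph{reads} $A$ if any yes-or-no question about the initial contents of $A$ can afterwards be answered from $\M$. That is, for each projector $P$ in $A$ there is an operator $0\leq\Pi\leq1$ on $\M$ with $V^\dagger\Pi V=P$. The apparatus \emph{erases} $A$ if the final state of the fields does not depend on what was written in $A$. That is, $V^\dagger ZV$ commutes with all operators in $A$, for every field operator $Z$.

We shall show that either property implies (\ref{main}). The first step is the no-cloning theorem, in a form familiar from operator error correction \cite{BKK}.

Reading implies erasing. From $V^\dagger\Pi V=P$ we get $\Pi^{1/2}V(1-P)=0$ and $(1-\Pi)^{1/2}VP=0$, so that $\Pi V=VP$. Since $\Pi$ commutes with $Z$,
\be
V^\dagger ZV\,P=V^\dagger Z\,\Pi V=P\,V^\dagger ZV\,.
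\ee

Erasing in turn implies that $\M$ holds the contents of the pixel. For $X$ in $A$ define $\hat X$ by
\be
\hat X\,ZV\psi=ZVX\psi\,.
\ee
The vectors $ZV\psi$ span the joint Hilbert space, once we discard the states of $\M$ that never occur. If $X$ is unitary, the erasing condition says that $\hat X$ preserves their scalar products. Every $X$ is a linear combination of unitaries, so $\hat X$ is always well defined. It commutes with every $Z$, and so acts on $\M$ alone. The map $X\to\hat X$ preserves products and adjoints. Its image is therefore a subsystem $\hat A$ of the apparatus, and $\hat XV=VX$.

Together with (\ref{local}) this gives
\be\label{copy}
\langle\Psi|\hat XY|\Psi\rangle=\langle\Omega|XY|\Omega\rangle
\ee
for all $X$ in the pixel and all $Y$ outside the apparatus. The record $\hat A$ has exactly the correlations with the outside that $A$ had in the vacuum. Taking $\R=\hat A$ in (\ref{planar}), we find
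\be\label{read}
E\;\geq\;\frac{\cal N}{2\pi R}\,,\qquad
{\cal N}\equiv R\,\sup_{L>R}\frac{I_0(A:W_R)-I_0(A:W_L)}{L-R}\,.
\ee
The limit $L\to R$ gives (\ref{main}).

The number $\cal N$ depends only on the vacuum and the geometry. It is strictly positive, because $I_0(A:W_R)>0$ by the Reeh--Schlieder theorem, while $I_0(A:W_L)\to0$. For $N$ decoupled copies of any theory, free or interacting, mutual information is additive and ${\cal N}=N{\cal N}_1$. For conformal species and $A=B_r$, the factor ${\cal N}_1$ depends only on $R/r$. Thus every reader of a given shape costs an energy of order $N/R$ or more, whether or not it contains samples.

Suppose instead that $A$ has a flat face at a distance $\epsilon$ from $W_R$, with $\epsilon$ smaller than all other lengths, including Compton wavelengths. Then $I_0\simeq\kappa\,{\rm Area}/\epsilon^2$, where $\kappa$ is a constant of the short-distance theory \cite{CasiniMI}. Choosing $L-R$ to be a small fixed fraction of $\epsilon$, and letting this fraction go to zero at the end, we get
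\be\label{face}
E\;\geq\;\frac{\kappa\,{\rm Area}}{\pi\epsilon^3}\,\big(1+o(1)\big)\,.
\ee

\subsection{Spherical Pixels and Entanglement}

In a conformal theory we can treat the whole surface of a spherical pixel at once. Let $J(\lambda)=I_0(B_r:B_{\lambda r}')$, which does not depend on $r$. We shall prove two statements about an apparatus confined to $B_R$. Whatever it does, the information $I_\M=I(\M:B_R')$ that it acquires about the outside obeys
\be\label{any}
I_\M\;\leq\;\frac{2\lambda}{\lambda+1}\,J(\lambda)+2\pi RE\,(\lambda-1)\qquad\hbox{for all }\lambda>1\,.
\ee
If it reads or erases $B_r$, then with $\rho=R/r$,
\be\label{sphere}
E\;\geq\;\frac1{\pi(R+r)}\left[-J'(\rho)-\frac{J(\rho)}{1+\rho}\right].
\ee

The modular Hamiltonian of a ball \cite{HL} gives
\be
\Delta K_{B_L}=\frac\pi L\int_{B_L} d^3x\,(L^2-|x|^2)\,\langle T_{00}\rangle\,.
\ee
Put $\mu=-\Delta K_{B_R}$. This may be positive, since the energy density can be negative. All the energy lies in $B_R$, so (\ref{master}) becomes
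\be\label{ball}
I(\R:B_R')-I(\R:B_{\lambda R}')\;\leq\;\pi RE\Big(\lambda-\frac1\lambda\Big)+\mu\Big(1-\frac1\lambda\Big).
\ee
To control $\mu$ we use $\sigma(B_R)\geq0$, then (\ref{pure}), then the Araki--Lieb inequality $I_\M\leq2S(\M)$:
\be\label{mu}
\mu\;\leq\;-\Delta S(B_R)\;=\;I_\M-S(\M)\;\leq\;\tfrac12 I_\M\,.
\ee

Take first $\R=\M$. The apparatus is the output of a channel acting on $B_R$, so data processing gives $I(\M:B_{\lambda R}')\leq J(\lambda)$. Inserting this and (\ref{mu}) in (\ref{ball}), and solving for $I_\M$, we obtain (\ref{any}).

Now take $\R=\hat A$. By (\ref{copy}) the left side of (\ref{ball}) is $J(\rho)-J(\lambda\rho)$, and the limit $\lambda\to1$ gives
\be
-\rho J'(\rho)\leq2\pi RE+\mu\,.
\ee
By (\ref{mu}) and by (\ref{any}) at $\lambda=\rho$, we have $\mu\leq\rho J(\rho)/(1+\rho)+\pi RE(\rho-1)$. Combining the two inequalities proves (\ref{sphere}).

Near $\lambda=1$ the area law reads $J(\lambda)\simeq4\pi\kappa/(\lambda-1)^2$. For $\epsilon=R-r\ll R$ the first term of (\ref{sphere}) dominates, and we obtain (\ref{thin}). (As above, finite differences can be used in place of the derivative.)

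The inequality (\ref{any}) shows that the conclusion does not depend on perfect reading. For $RE/\kappa\to\infty$, the choice $\lambda-1=(4\kappa/RE)^{1/3}$ gives
\be\label{twothirds}
I_\M\;\leq\;3\pi\,(4\kappa)^{1/3}(RE)^{2/3}\,\big(1+o(1)\big)\,.
\ee
A noisy or partial reader that captures a fixed fraction $f$ of $J(\rho)$ therefore still pays $(f/3)^{3/2}$ times (\ref{thin}). The relation $E\propto I_\M^{3/2}$ has the exponent proposed on physical grounds in \cite{Beny} for entanglement extraction.

\subsection{Optimality}

We first show that the light-cone form of (\ref{main}) is exact. Ceyhan and Faulkner proved the following \cite{CF} (see also \cite{HoL}). Consider a half-sided modular family of algebras, such as those of a wedge translated by $a$ along a null direction, and let $P\geq0$ generate the translations. Let $\sigma(a)$ be the relative entropy of a state $\Psi$ with respect to the invariant reference state. If $\langle P\rangle$, $\sigma$ and the relative entropy on the commutant are finite, then for almost every $a$
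\be\label{ant}
-\sigma'(a)=2\pi\,\inf_u\,\langle u\Psi|P|u\Psi\rangle\,,
\ee
where $u$ runs over the isometries in the commutant of the algebra at $a$.

Let $W(a)$ be the wedge with edge at $(t,x^1)=(a,R+a)$, so that $P=H-P_1$. Start with any reader confined to $x^1<R$ for which these quantities are finite. Adjoin the record $\hat A$ to each wedge algebra, and take as reference the product of $\Omega$ with a purification of $\hat A$. A fixed tensor factor does not affect the half-sided property, a fact also used in \cite{null}. By (\ref{copy}), $\sigma(a)=I_0(A:W(a))$.

Each $u$ commutes with $\hat A$ and with the operators in $W(a)$. Hence $uV$ is again a reader, confined to $W(a)'$. Conversely, (\ref{ant}) with $u=1$ bounds every such reader from below. So for almost every $a>0$,
\be
\inf_{\hbox{\scriptsize readers in }W(a)'}\langle H-P_1\rangle\;=\;-\frac1{2\pi}\,\frac{d}{da}\,I_0\big(A:W(a)\big)\,.
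\ee
The same holds for $H+P_1$ and the other null direction. The bound (\ref{main}) is the average of the two. We do not claim that one apparatus approaches both infima at once.

For the total energy, (\ref{thin}) has the correct dependence on $N$, $R$ and $\epsilon$. To see this, take a free massless scalar $\phi$, and let the apparatus be a second such field $\chi$ in its vacuum. Couple $\phi+i\chi$ minimally to the smooth external potential
\be
A_0=\dot\theta(t)\,g(|x|)\,,\qquad \vec A=0\,.
\ee
Here $\theta$ rises from $0$ to $\pi/2$ during $0<t<\epsilon/4$, and $g$ falls from $1$ to $0$ between the radii $r+\epsilon/2$ and $r+3\epsilon/4$. Both profiles are fixed in units of $\epsilon$. The potential is supported in the diamond of $B_R$ and has a unitary scattering operator \cite{Seiler}. Where $g=1$ it is pure gauge, and rotates $\phi$ into $\pm\chi$. By causality the outgoing $\chi$ in $B_r$ equals the incoming $\pm\phi$, so this apparatus reads $B_r$ exactly.

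At $t=\epsilon/4$ the energy density vanishes outside the wall $r<|x|<R$. Inside the wall it is finite, and depends only on the potential in a past light cone of height $\epsilon/4$. In units of $\epsilon$ that potential is smooth uniformly in $R/\epsilon$, so the density is $O(\epsilon^{-4})$. For $N$ species this gives $E\leq CNR^2/\epsilon^3$, with $C$ a pure number.

\section{The Cost of Species Numbers}

We now turn to weaker tasks, which involve only the species labels.

\subsection{Processing the Labels}

As in \cite{DG}, let the theory have a symmetry $Z_{n_1}\times\dots\times Z_{n_N}$, with $n_j\geq2$, whose $j$-th factor acts on the $j$-th species. The interactions are otherwise arbitrary. Suppose that a processor confined to $B_R$ can apply any element $g=(g_1,\dots,g_N)$ to the pixel. This means $V_g^\dagger XV_g=g(X)$ for all $X$ in $A$.

Let $X_j$ be an operator in $A$ with the charges of the $j$-th species, and $Y_j$ an operator in the shell $R<|x|<L$, both of norm at most one. The correlation $c_j=|\langle\Omega|X_jY_j|\Omega\rangle|$ measures how light the species is on the scale of the pixel. We claim that the cost, averaged over $g$, satisfies
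\be\label{gate}
\bar E\;\geq\;\frac1{4\pi L}\sum_{j=1}^Nc_j^2\,.
\ee

We need a known form of the Bekenstein bound \cite{BC,Longo}, which follows quickly from Section 2. Consider the half-spaces $x^1<L$ and $x^1>-L$. By (\ref{BW}) their $\Delta K$ add up to $4\pi LE$. By (\ref{pure}) their $\Delta S$ add up to
\be
2S(\M)-I(\M:W_L)-I(\M:W_{-L}')\,,
\ee
which is nonnegative by strong subadditivity. The slab $\Sigma=\{|x^1|<L\}$ lies in both half-spaces, so $\sigma(\Sigma)\leq2\pi LE$.

Now choose $g$ uniformly at random. Holevo information is at most the average relative entropy to any fixed state, and the $g_j$ are independent. Therefore
\be
2\pi L\bar E\;\geq\;I(g:\Sigma)\;\geq\;\sum_jI(g_j:\Sigma)\,.
\ee
In the state $V_g\Omega$, the mean of $X_jY_j$ is $e^{2\pi ig_j/n_j}$ times its vacuum value. It has modulus $c_j$ at given $g_j$, and it vanishes on averaging over $g_j$. Pinsker's inequality then gives $I(g_j:\Sigma)\geq c_j^2/2$, which proves (\ref{gate}). The use of such charged pairs to detect a local symmetry transformation is borrowed from \cite{CHMP}.

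\subsection{Detecting a Single Quantum}

Consider next $N$ free massless real scalars and an apparatus confined to $B_R$. We ask only that it be \emph{sensitive} to each species. For each $j$ there should be a one-particle state of that species, with energy spectrum below $\omega$, which changes the probability of some outcome by at least $\delta$ relative to the vacuum. We claim that
\be\label{detect}
E\;\geq\;\frac NR\,\frac{\delta^2e^{-\nu}}{27\,\nu}\,,\qquad
\nu=\min_{0<\alpha<\pi/2}\,\frac\pi\alpha\Big(\omega R\tan\alpha+\ln\frac3\delta\Big).
\ee
For fixed $\delta$ and $\omega R$ this is a constant times $N/R$. For large $\omega R$, the choice $\alpha\sim(\omega R)^{-1/3}$ gives $\nu=\pi\omega R+O((\omega R)^{1/3})$. The mechanism is a relative of the one described by Unruh and Wald \cite{UW}: a local device that can absorb a quantum must also emit one. Related trade-offs are known for dark counts \cite{FC}, but a dark count does not by itself imply an energy cost.

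Set $R=1$. On one-particle states the modular Hamiltonian of the ball is $k=\pi(h-q)$, where $h$ is the energy and $q$ the special conformal generator \cite{HL}. In the partial wave $\ell$, acting on $L^2(dh)$,
\be\label{hardy}
q=-\partial_h\,h\,\partial_h+\frac{(\ell+\frac12)^2}h\;\geq\;\frac1{4h}\,.
\ee
The operators $h$ and $q$ generate a positive-energy representation of $SL(2,\mathbb R)$. The analytically continued group law (compare \cite{BDL}) gives, for $0\leq\alpha<\pi/2$,
\be\label{group}
e^{-h\tan\alpha}\,e^{\alpha k/\pi}=e^{-\frac12q\sin2\alpha}\,U_\alpha\,,
\ee
with $U_\alpha$ a unitary dilatation. In the two-dimensional representation, with $c=\cos\alpha$ and $s=\sin\alpha$, this is the identity
\be
\begin{pmatrix}1&s/c\\0&1\end{pmatrix}
\begin{pmatrix}c&-s\\s&c\end{pmatrix}=
\begin{pmatrix}1&0\\sc&1\end{pmatrix}
\begin{pmatrix}1/c&0\\0&c\end{pmatrix}.
\ee

We use (\ref{group}) twice. Its adjoint shows that $\|e^{\alpha k/\pi}\xi_0\|\leq e^{\omega\tan\alpha}$ for the signal $\xi_0$. By the definition of $\nu$, the part of $\xi_0$ with $k>\nu$ has norm at most $\delta/3$. Remove this part, and call the normalized remainder $\xi$. Probabilities change by at most $\delta/3$, so the apparatus is sensitive to $\xi$ at the level $2\delta/3$.

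The second use is to show that any $\zeta$ with spectrum in $k\geq-\nu$ obeys
\be\label{soft}
\langle\zeta|h^{-1}|\zeta\rangle\leq3\nu\,\|\zeta\|^2\,.
\ee
Note that $\nu>2$. Take $\alpha=\pi/2\nu$ and $\zeta_\alpha=e^{-h\tan\alpha}\zeta$. From (\ref{hardy}), (\ref{group}) and $xe^{-x}\leq1/e$,
\be
\langle\zeta_\alpha|h^{-1}|\zeta_\alpha\rangle\leq4\langle\zeta_\alpha|q|\zeta_\alpha\rangle
\leq\frac{4\,\|e^{-\alpha k/\pi}\zeta\|^2}{e\sin2\alpha}\leq\frac{4\,\|\zeta\|^2}{\sin(\pi/\nu)}\leq2\nu\|\zeta\|^2.
\ee
Adding $h^{-1}(1-e^{-2h\tan\alpha})\leq2\tan\alpha\leq\nu$ gives (\ref{soft}).

Now let $\xi'={\sf j}\,e^{k/2}\xi$, where $\sf j$ is the modular conjugation. Then $\|\xi'\|^2\leq e^\nu$, and $\xi'$ has $k\geq-\nu$ because $\sf j$ reverses the sign of $k$. Since ${\sf j}\,e^{k/2}$ is the Tomita operator of the exterior, $a^\dagger(\xi)+a(\xi')$ is a field smeared \emph{outside} the ball. It creates the signal from the vacuum, and it commutes with $V$. Hence
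\be
V\,a^\dagger(\xi)\Omega=a^\dagger(\xi)\Psi+a(\xi')\Psi\,.
\ee
Passing to the complementary outcome if necessary, let $\Pi$ be an outcome whose probability drops from $p_0$ in the vacuum to $p_1\leq p_0-2\delta/3$ with the signal. The operator $a^\dagger(\xi)$ commutes with $\Pi$ and never decreases a norm. The triangle inequality gives $\sqrt{p_1}\geq\sqrt{p_0}-\|a(\xi')\Psi\|$, and so
\be
\|a(\xi')\Psi\|\;\geq\;\frac{p_0-p_1}2\;\geq\;\frac\delta3\,.
\ee
Thus, when run on the vacuum, the detector emits quanta of the species it is meant to detect. If $E_j$ is the energy they carry, then by the Cauchy--Schwarz inequality and (\ref{soft}),
\be
\|a(\xi')\Psi\|^2\leq\langle\xi'|h^{-1}|\xi'\rangle\,E_j\leq3\nu e^\nu E_j\,.
\ee
Summing over $j$ proves (\ref{detect}).

\subsection{The Cheapest Detector}

We shall now show that the exponent $\pi\omega R$ is attained. Keep $R=1$ and let $\omega$ be large. Smear the field along the axis of the diamond, $\phi(f)=\int_{-1}^1dt\,f\,\phi(t,0)$, with
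\be
t=\tanh\frac u2\,,\quad f=e^{-i\omega'u/2-u^2/4w^2},\quad w=\omega^{-1/4},\quad\omega'=\omega-\omega^{2/3}.
\ee
In the time $u$ the vacuum two-point function is thermal \cite{MR}:
\be\label{thermal}
\|\phi(f)\Omega\|^2=\frac1{4\pi^2}\int_{-\infty}^\infty\frac{p\,dp}{1-e^{-2\pi p}}\,\Big|\int du\,f\,e^{ipu}\Big|^2.
\ee
Let $\xi$ be the normalized state $\phi(f)\Omega$, and $\tilde\xi$ the same multiple of $\phi(\bar f)\Omega$.

The energy acts on $f$ as $i\partial_t=2i\cosh^2(u/2)\,\partial_u$. It follows that
\be
\|(h-\omega')\xi\|=O(\omega w^2+1/w)=O(\omega^{1/2})\,.
\ee
So $\xi$ has energy below $\omega$, apart from a tail of weight $O(\omega^{-1/3})$ that can be dropped from the signal.

For $\bar f$, the last factor in (\ref{thermal}) is proportional to $e^{-2w^2(p+\omega'/2)^2}$, while the thermal weight is at most $(1+|p|)e^{2\pi p}$. The Gaussian integral gives $e^{-\pi\omega'+\pi^2/2w^2}$ times a power of $\omega$. Acting with $i\partial_t$ changes only this power. Hence
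\be
\eta\equiv\|\tilde\xi\|^2\leq e^{-\pi\omega+O(\omega^{2/3})},\qquad
\|h^{1/2}\tilde\xi\|^2\leq e^{-\pi\omega+O(\omega^{2/3})}.
\ee

The oscillator $b^\dagger=\big(a^\dagger(\xi)+a(\tilde\xi)\big)/\sqrt{1-\eta}$ is proportional to $\phi(f)$, so it is localized in the pixel. Let the apparatus swap it with an internal oscillator $d$, initially in its ground state. The signal $b^\dagger\Omega$ excites $d$ with certainty, while the vacuum does so with probability at most $\eta/(1-\eta)$. Under the swap,
\be
a(\zeta)\;\to\;a(\zeta)+\frac{\langle\zeta|\xi\rangle\,(d-b)-\langle\zeta|\tilde\xi\rangle\,(d-b)^\dagger}{\sqrt{1-\eta}}\,.
\ee
Applying this to the vacuum and summing over modes with weight $h$, we find
\be
\sqrt{E_j}\;\leq\;\frac{\sqrt\eta\,\|h^{1/2}\xi\|+\sqrt2\,\|h^{1/2}\tilde\xi\|}{1-\eta}\,.
\ee
Use one such oscillator for each species. Together with (\ref{detect}), this determines the optimal cost at any fixed $0<\delta<1$:
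\be\label{opt}
E_{\min}=\frac NR\,\exp\Big[-\pi\omega R+O\big((\omega R)^{2/3}\big)\Big].
\ee

If $\pi\omega R\geq(1+\gamma)\ln N$ with $\gamma>0$ fixed, both $RE$ and the total probability of a false click vanish as $N\to\infty$. This detector then identifies the species while leaving the vacuum almost undisturbed. We have not modelled its own rest mass, but the species do not force an energy $N/R$ on it. The estimate of \cite{DG} thus requires either soft quanta or a stronger task, such as that of Section 3.

\section{The Gravity Bound and AdS/CFT}

So far we have used only field theory. We now add the semiclassical criterion of \cite{DG}, which is a physical assumption: a working device must be larger than its gravitational radius. An apparatus in $B_R$ that delivers the mean energy $E$ must initially contain it, so we require $2GE<R$.

For a reader of fixed shape, (\ref{read}) then gives
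\be
R^2>\frac{G\,{\cal N}}\pi\,.
\ee
For $N$ decoupled light sectors this is $R\gtrsim l_N$. The same length follows from (\ref{gate}) for interacting species whose $c_j$ stay bounded away from zero, and from (\ref{detect}) for any detector of soft quanta.

For a large reader, (\ref{thin}) gives the stronger bound (\ref{wall}). More precisely, an apparatus of compactness $2GE/R\leq{\cal C}$ needs, at leading order,
\be
\epsilon^3\;\geq\;\frac{8\kappa GR}{\cal C}\,.
\ee
The flat-space derivation is controlled for ${\cal C}\ll1$, and at ${\cal C}\sim1$ it fixes the order of magnitude. For $R\gg l_N$ the limiting wall is much thicker than $l_N$, so the argument does not rely on field theory near its cutoff.

This is also a bound on time. A device of radius $r_0$ that runs from $t=0$ to $t=T$ is confined to the diamond with $R=r_0+T$. If it reads $B_r$, then $\epsilon=(r_0-r)+T$. A device that reads nearly all of its own interior therefore needs $T\gtrsim(l_N^2R)^{1/3}$, in place of the $T\gtrsim l_N$ of \cite{DG}. For $10^{32}$ massless scalars and $R=1$\,m, this length is about $10^{-13}$\,m, while $l_N$ is about $10^{-19}$\,m. Lengths of this cube-root form have appeared in heuristic discussions of distance measurements and horizon fluctuations \cite{cube}. Here the length follows from an inequality valid for all devices.

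The link between entanglement and Bekenstein--Hawking entropy proposed in \cite{DG} also takes an operational form. With $S_{BH}=\pi R^2/G$ and $R^2\gg\kappa G$, (\ref{twothirds}) implies
\be
I_\M\;\lesssim\;3\,S_{BH}\Big(\frac{\kappa G}{R^2}\Big)^{1/3}.
\ee
The vacuum mutual information diverges as the wall becomes thin. But the part of it that an uncollapsed apparatus can acquire is far below $S_{BH}$ whenever $R\gg l_N$, and no ultraviolet cutoff has been assumed.

Finally, the results of Section 3 apply where there are no particles to count. For strongly coupled maximally supersymmetric $SU(N_c)$ Yang--Mills theory, the Ryu--Takayanagi formula gives \cite{RT}
\be
\kappa=2\sqrt\pi\,\Big(\frac{\Gamma(2/3)}{\Gamma(1/6)}\Big)^3N_c^2\simeq0.051\,N_c^2\,.
\ee
Let four-dimensional gravity arise by ending an AdS space of radius $L_{AdS}$ on a one-sided Randall--Sundrum brane \cite{RS}. Then $G=2G_5/L_{AdS}$ and $N_c^2=\pi L_{AdS}^3/2G_5$, so that $\kappa G\simeq0.16\,L_{AdS}^2$. The length defined by the cost of reading is thus of the order of the AdS radius, in agreement with the identification made in \cite{DG}. The bound (\ref{wall}) adds that a ball of radius $R\gg L_{AdS}$ on the brane can be neither read nor erased unless $\epsilon\gtrsim(L_{AdS}^2R)^{1/3}$.

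\begin{thebibliography}{99}
\bibitem{bound} G.~Dvali, arXiv:0706.2050; G.~Dvali and M.~Redi, arXiv:0710.4344.
\bibitem{DG} G.~Dvali and C.~Gomez, arXiv:0812.1940.
\bibitem{CHL} S.~Caron-Huot and Y.-Z.~Li, arXiv:2408.06440.
\bibitem{BK} L.~Borsten and H.~Kim, arXiv:2604.00182.
\bibitem{Casini} H.~Casini, arXiv:0804.2182; D.~Marolf, D.~Minic and S.~F.~Ross, hep-th/0310022.
\bibitem{BC} D.~D.~Blanco and H.~Casini, arXiv:1309.1121.
\bibitem{Longo} R.~Longo, arXiv:2409.14408.
\bibitem{HW} P.~Hayden and J.~Wang, arXiv:2309.07436; R.~Bousso, arXiv:1611.05821.
\bibitem{CasiniMI} H.~Casini, gr-qc/0609126; H.~Casini and M.~Huerta, arXiv:0905.2562.
\bibitem{Wall} A.~C.~Wall, arXiv:1701.03196.
\bibitem{CF} F.~Ceyhan and T.~Faulkner, arXiv:1812.04683.
\bibitem{Hotta} M.~Hotta, arXiv:0803.2272; M.~Hotta, J.~Matsumoto and K.~Funo, arXiv:1306.5057.
\bibitem{Beny} C.~B\'eny, C.~T.~Chubb, T.~Farrelly and T.~J.~Osborne, arXiv:1711.06658.
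\bibitem{Gauss} L.~Hackl and R.~H.~Jonsson, arXiv:1904.06246; S.~L.~Braunstein, S.~Pirandola and K.~\.Zyczkowski, arXiv:0907.1190.
\bibitem{FV} C.~J.~Fewster and R.~Verch, arXiv:1810.06512.
\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, J.\ Math.\ Phys.\ {\bf 17} (1976) 303.
\bibitem{BKK} C.~B\'eny, A.~Kempf and D.~W.~Kribs, J.\ Math.\ Phys.\ {\bf 50} (2009) 062108.
\bibitem{HL} P.~D.~Hislop and R.~Longo, Commun.\ Math.\ Phys.\ {\bf 84} (1982) 71; H.~Casini, M.~Huerta and R.~C.~Myers, arXiv:1102.0440.
\bibitem{HoL} S.~Hollands and R.~Longo, arXiv:2503.04651.
\bibitem{null} ``Higher-Dimensional Entropic Theorems from Modular Theory,'' arXiv:2612.28557, Section 4.
\bibitem{Seiler} R.~Seiler, Commun.\ Math.\ Phys.\ {\bf 25} (1972) 127.
\bibitem{CHMP} H.~Casini, M.~Huerta, J.~M.~Mag\'an and D.~Pontello, arXiv:1905.10487.
\bibitem{UW} W.~G.~Unruh and R.~M.~Wald, Phys.\ Rev.\ D {\bf 29} (1984) 1047.
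\bibitem{FC} R.~Falcone and C.~Conti, arXiv:2601.10354.
\bibitem{BDL} D.~Buchholz, C.~D'Antoni and R.~Longo, math-ph/0603083.
\bibitem{MR} P.~Martinetti and C.~Rovelli, gr-qc/0212074; D.~Su and T.~C.~Ralph, arXiv:1507.00423.
\bibitem{cube} F.~K\'arolyh\'azy, Nuovo Cim.\ A {\bf 42} (1966) 390; Y.~J.~Ng and H.~van Dam, Mod.\ Phys.\ Lett.\ A {\bf 9} (1994) 335; D.~Marolf, hep-th/0312059.
\bibitem{RT} S.~Ryu and T.~Takayanagi, hep-th/0605073.
\bibitem{RS} L.~Randall and R.~Sundrum, hep-th/9906064; S.~S.~Gubser, hep-th/9912001.
\end{thebibliography}

\end{document}
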